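\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{The largest simple polytopes with $n+1$ lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogart et al.\ proved that only finitely many $\Q$-factorial toric
varieties are embedded in $\P^n$ by complete linear series. We extend
this to the images of all complete ample linear series, and we bound
the degrees in terms of $n$ alone. The largest degree is
$2^{2^{n+O(1)}}$ for ample series and $2^{\Theta(n)}$ for embeddings.
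For smooth varieties and large $n$ we find the maximum exactly: it is
attained only by Segre embeddings of products of two projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

Our results can be read as statements about toric varieties or about
lattice polytopes, and we introduce them in both forms.
Section~\ref{sec:dictionary} fixes notation and lists the theorems we
quote. Section~\ref{sec:finiteness} treats simple polytopes, and
Section~\ref{sec:smooth} classifies the smooth polytopes of nearly
maximal volume. Varieties are complex, projective and of positive
dimension, and toric varieties are normal. Logarithms are to base $2$.

\subsection{Introduction (for algebraic geometers)}

Bogart, Haase, Hering, Lorenz, Nill, Paffenholz, Rote, Santos and
Schenck \cite[Theorem~1]{B+} showed that complete linear series give
only finitely many embeddings of $\Q$-factorial toric varieties into
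$\P^n$. They state no bound on the degree or on the number of these
embeddings. Our first result is that finiteness holds without the
assumption that the map is an embedding.

\begin{theorem}\label{thm:ample}
Let $L$ be an ample line bundle on a $\Q$-factorial toric variety $X$
with $h^0(X,L)\le n+1$, and let $\varphi_L$ be the morphism given by
$|L|$. Then
\[ \deg\varphi_L(X)\le 2^{2^n}. \]
For fixed $n$ there are only finitely many images $\varphi_L(X)$ up to
projective equivalence, and only finitely many pairs $(X,L)$ for which
$\varphi_L$ is birational onto its image. For every $n\ge3$, some image
has degree larger than $2^{2^{n-3}}$.
\end{theorem}

The finiteness fails without $\Q$-factoriality or without completeness
of the series \cite[Examples~17 and~12]{B+}. Resolving the singularities
in the first of these examples shows that it also fails for nef $L$.
For embeddings, one of the two exponentials disappears.

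\begin{theorem}\label{thm:embedded}
A $\Q$-factorial toric variety embedded in $\P^{\le n}$ by a complete
linear series has degree at most $2^{n-1}$. For every $n\ge2$, the
degree $3^{\lfloor (n+1)/3\rfloor}-1$ occurs.
\end{theorem}

In the smooth case we obtain the optimal bound and the extremal
varieties.

\begin{theorem}\label{thm:segre}
Let $n$ be sufficiently large. The largest degree of a smooth toric
variety embedded in $\P^{\le n}$ by a complete linear series is
\[
\max\Big\{\tbinom{a+b}{a} : (a+1)(b+1)\le n+1\Big\}
  =4^{\sqrt n+O(\log n)} .
\]
Only Segre embeddings of $\P^a\times\P^b$ attain it.
\end{theorem}

None of these statements restricts the dimension.

\subsection{Introduction (for polyhedral geometers)}

Write $\Vol$ for the normalized volume and $\Delta_a$ for the unimodular
$a$-simplex. A lattice polytope is \emph{spanning} if the differences of
its lattice points generate the lattice. Smooth polytopes are very
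ample, and very ample polytopes are spanning. The upper bounds above
come from the following theorem.

\begin{theorem}\label{thm:polytopes}
There are absolute constants $C,n_0,\varepsilon>0$ such that the
following holds for every simple lattice $d$-polytope $P$, $d\ge1$, with
at most $n+1$ lattice points.
\begin{enumerate}
\item[(a)] If $P$ is spanning, then $\Vol(P)\le 2^{2^n}$.
\item[(b)] If $P$ is very ample, then $\Vol(P)\le 2^{n-1}$ and
\[ \Vol(P)\le (n+1)^{Cd\min\{d,\,\log(n+1)\}} . \]
\item[(c)] If $P$ is smooth and $n\ge n_0$, then either $P$ is
integrally equivalent to some $\Delta_a\times\Delta_b$, or
$\Vol(P)\le 2^{(2-\varepsilon)\sqrt n}$.
\end{enumerate}
\end{theorem}

The second bound in (b) is polynomial in $n$ when $d$ is fixed. We also
obtain estimates for the number of embeddings.

\begin{corollary}\label{cor:count}
Up to integral equivalence, the number of simple very ample polytopes
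with at most $n+1$ lattice points lies between $n^{(1/45-o(1))n}$ and
$2^{O(n^2)}$.
\end{corollary}

For (a) and (b), we show that the edges and the non-triangular $2$-faces
of $P$ carry enough quadratic relations for B\'ezout's theorem to bound
the volume with respect to a sublattice. We then bound the index of that
sublattice. For (c), we show that all but $O(n^{1/3})$ of the edges at
any vertex lie in two faces that are simplices.

\subsection{Related Results}

The closest earlier work is \cite{B+}, whose statements we number as in
its version of July 2013. It treats morphisms other than embeddings only
when the multiplicities of $X$ are bounded \cite[Corollary~14]{B+}. We
borrow two of its ideas: passing from a vertex to its neighbors through
$2$-faces \cite[Lemma~9]{B+}, and writing box points as sums of Hilbert
basis elements \cite[Lemma~15]{B+}.

Heged\"us \cite{Heg} proved $\Vol(P)\le\binom nd$ for integrally closed
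$d$-polytopes with $n+1$ lattice points, and conjectured the same for
smooth ones. Whether smooth polytopes are integrally closed is Oda's
question, which was recently answered in dimension three (see
\cite{CL}). Our bounds do not use integral closedness. Finiteness under
a lower bound on the lattice width, in place of simplicity, is studied
in \cite{BHHS}.

Smooth $3$-polytopes have been classified up to $16$ lattice points by
Lundman \cite{Lun} and up to $50$ by Haase and Huang \cite{HH}. Balletti
\cite{Bal} described the smooth $d$-polytopes with at most $3d-4$
lattice points. Case distinctions by the triangular $2$-faces at a
vertex, which we use in Section~\ref{sec:smooth}, also appear in
\cite{CS,HH}.

\section{Toric varieties and simple polytopes}\label{sec:dictionary}

\subsection{Lattice points and degrees}

We refer to \cite{CLS} for toric geometry. A polarized toric variety
$(X,L)$ of dimension $d$ corresponds to a lattice $d$-polytope
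$P\subset M_\R$, where $M\cong\Z^d$. The set $A=P\cap M$ has $h^0(X,L)$
elements. The variety is $\Q$-factorial if and only if $P$ is simple. It
is smooth if and only if the primitive edge vectors at each vertex form
a basis of $M$. The bundle $L$, and the polytope $P$, are very ample if
for each vertex $v$ the set $A-v$ generates the monoid of lattice points
in the tangent cone $T_vP$.

Let $B\subseteq A$ contain all vertices, and let $M_B$ be the lattice
generated by $B-B$. The monomials with exponents in $B$ parametrize a
$d$-dimensional variety $X_B\subseteq\P^{|B|-1}$, and
\cite[Chapter~6]{GKZ}
\begin{equation}\label{eq:degree}
\deg X_B=\Vol(P)/[M:M_B].
\end{equation}
We have $\varphi_L(X)=X_A$, and the map $X\to X_A$ has degree $[M:M_A]$.

\subsection{Quoted theorems}

The Sylvester sequence is defined by $s_1=2$ and
$s_{j+1}=1+s_1\cdots s_j$. It satisfies $s_j\le 2^{2^{j-1}}$, and
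$s_j>2^{2^{j-2}}$ for $j\ge2$. We use the following results.

\begin{enumerate}
\item[(T1)] The toric ideal of a lattice polygon with at least four
boundary lattice points is generated by quadrics \cite{Koe}.
\item[(T2)] A lattice $g$-simplex with $k\ge1$ interior lattice points
has normalized volume at most $k(g+1)(s_g-1)^2$ \cite[Theorem~1.2]{AKN}.
\item[(T3)] In each dimension, lattice polytopes of bounded volume form
finitely many integral equivalence classes \cite{LZ}.
\item[(T4)] A convex body in $\R^d$ without interior lattice points has
lattice width at most $C_0d^2$, for an absolute constant $C_0\ge1$
\cite{KL}.
\end{enumerate}

\subsection{Simplices}

Our examples have the following form. Let $\Gamma\supseteq\Z^{d+1}$ be a
lattice in $\R^{d+1}$ on which the sum of the coordinates is integral.
Then $S_\Gamma=\conv(e_0,\dots,e_d)$ is a lattice simplex with respect
to $\Gamma$, of volume $[\Gamma:\Z^{d+1}]$. If its lattice points
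generate the monoid $\Gamma\cap\R^{d+1}_{\ge0}$, then it is integrally
closed, and hence very ample.

\section{Finiteness Theorems}\label{sec:finiteness}

In this section $P$ is a simple lattice $d$-polytope, and $B$ is the set
of its lattice points that lie on an edge or on a $2$-face which is not
a triangle. As our bounds increase with $n$, we may assume $|A|=n+1$
when proving them.

\subsection{Simple, spanning polytopes}

\begin{lemma}\label{lem:quadrics}
$\Vol(P)\le 2^{|B|-d-1}\,[M:M_B]$.
\end{lemma}

\begin{proof}
We first show that the relations $a+b=a'+b'$ with $a,b,a',b'\in B$ span
the space of all affine relations on $B$. Dually, let
$\psi\colon B\to\R$ satisfy $\psi(a)+\psi(b)=\psi(a')+\psi(b')$ for all
these relations. We must show that $\psi$ is affine.

Three consecutive lattice points on an edge give such a relation, so
$\psi$ is affine on every edge. It is also affine on $B\cap G$ for every
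$2$-face $G$. If $G$ is a triangle, this holds because $B\cap G$ lies on
its edges. Otherwise it follows from (T1).

Since $P$ is simple, we can subtract an affine function so that $\psi$
vanishes at a vertex $v$ and at its $d$ neighbors. Then $\psi$ vanishes
on every $2$-face through $v$. If $w$ is a neighbor of $v$, then every
other neighbor of $w$ lies in a $2$-face containing $[v,w]$. So $\psi$
vanishes at $w$ and its neighbors as well. The graph of $P$ is
connected, so $\psi$ vanishes at all vertices, and therefore on $B$.

Choose $|B|-d-1$ linearly independent relations of the above form. The
corresponding binomial quadrics cut out a $d$-dimensional subgroup of
the torus of $\P^{|B|-1}$, and they vanish on $X_B$. Thus $X_B$ is an
irreducible component of their common zero set. B\'ezout's inequality
\cite[Example~8.3.6]{Ful} gives $\deg X_B\le2^{|B|-d-1}$, and we
conclude by \eqref{eq:degree}.
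\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}(a)]
Let $0$ be a vertex and put $c=n-d$. If $c=0$, then $P$ is a unimodular
simplex, so assume $c\ge1$. Each $a\in A\setminus B$ lies in the
relative interior of a simplex $S$ whose vertices are vertices of $P$.
At most $c$ lattice points of $P$ are not vertices, so (T2) gives
\[ \Vol(S)\le q:=c\,(d+1)\,2^{2^d}. \]
The edge vectors of $S$ lie in $M_B$, and they generate a subgroup of
index $\Vol(S)$ in the lattice parallel to $S$. Hence $a$ has order at
most $q$ in $M/M_B$. Since $P$ is spanning, this group is generated by
$A\setminus B$. Lemma~\ref{lem:quadrics} now gives
\[ \Vol(P)\le 2^{|B|-d-1}q^{|A|-|B|}\le q^c. \]
Finally, $\log q\le (c-1)+d+2^d\le 2^d(1+c/2)$, and $c(1+c/2)\le2^c$ for
every positive integer $c$. So $\log\Vol(P)\le2^{c+d}=2^n$.
\end{proof}

\begin{example}\label{ex:sylvester}
This simplex is due to Kasprzyk \cite[Lemma~3.7]{Kas}. For $d\ge2$ put
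$t=s_d-1$ and
\[
\beta=\frac1{t+1}\Big(1,1,\frac t{s_1},\dots,\frac t{s_{d-1}}\Big),
\qquad \Gamma=\Z^{d+1}+\Z\beta .
\]
The coordinates of $\beta$ sum to $1$, because $\sum_{i<d}1/s_i=1-1/t$.
So $S_\Gamma$ is spanning and has volume $s_d$. For $2\le k\le t$ we
have
\[ \sum_i\lfloor k\beta_i\rfloor\le\sum_{i<d}\frac{k-1}{s_i}<k-1, \]
so the fractional parts of $k\beta$ sum to more than $1$. Thus the only
lattice points of $S_\Gamma$ are its vertices and $\beta$. With $n=d+1$,
its volume exceeds $2^{2^{n-3}}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
Translate a vertex to $0$ and replace $M$ by $M_A$. This changes neither
$A$ nor $X_A$, and it makes $P$ spanning. If $\varphi_L$ is birational
onto its image, then the lattice does not change either. The assertions
follow from Theorem~\ref{thm:polytopes}(a), from (T3) together with
$d\le n$, and from Example~\ref{ex:sylvester}.
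\end{proof}

\subsection{Simple, very ample polytopes}

Very ampleness gives a much better bound on the index.

\begin{lemma}\label{lem:index}
Suppose that $P$ is very ample, $d\ge2$, and $0$ is a vertex with
neighbors $v_1,\dots,v_d$. Let $M'\subseteq M$ be a sublattice containing
$v_1,\dots,v_d$, and put $c=|A\setminus M'|$. Then
\[ [M:M']\le 2\binom{c+d-1}{d-1}. \]
\end{lemma}

\begin{proof}
Let $\eta$ be the linear function with $\eta(v_i)=1$ for all $i$. Each
class in $M/M'$ contains a point $\sum\lambda_iv_i$ with
$0\le\lambda_i\le1$, and its negative then contains
$\sum(1-\lambda_i)v_i$. So at least half of the classes contain a point
$x\in T_0P$ with $\eta(x)\le d/2$.

Write such a point as $x=a_1+\dots+a_k$ with $a_i\in A$ and $k$ minimal.
For $i\ne j$ we have $\eta(a_i+a_j)>1$. Otherwise $a_i+a_j$ would lie in
$\conv(0,v_1,\dots,v_d)\subseteq P$, and the sum could be shortened. If
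$k\ge2$, averaging over all pairs gives $k/2<\eta(x)\le d/2$. So
$k\le d-1$ in every case. The class of $x$ is therefore represented by a
sum of at most $d-1$ elements of $A\setminus M'$, and there are at most
$\binom{c+d-1}{d-1}$ such sums.
\end{proof}

The next lemma is needed for the second bound in (b), and again for
smooth polytopes. The use of a linear function of small width to pass to
a face is modeled on \cite{KO}.

\begin{lemma}\label{lem:corner}
Let $P$ be a simple lattice $d$-polytope with at most $N$ lattice points.
Then $P$ has a vertex $v$, with primitive edge vectors $u_1,\dots,u_d$,
such that
\[
P\subseteq v+K\conv(0,u_1,\dots,u_d),\qquad
K=(4C_0N^4)^{\min\{d,\,\log N\}} .
\]
\end{lemma}

\begin{proof}
Suppose $d\ge1$, and let $p,q\in P$ minimize and maximize a nonconstant
linear function. The $N+1$ bodies $\frac1{N+1}(P+jp+(N-j)q)$, for
$0\le j\le N$, lie in $P$ and have disjoint interiors. One of them has no
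interior lattice point. By (T4) and $d<N$, the lattice width of $P$ is at
most $W=C_0N^3$. So there is a nonconstant integral affine function $f$
with $\min_Pf=0$ and $\max_Pf\le W$. Replacing $f$ by $\max_Pf-f$ if
necessary, we may assume that the face $F=P\cap\{f=0\}$ contains at most
half of the lattice points of $P$.

We show that if $F$ satisfies an inclusion as in the lemma with a
constant $K_F\ge1$, then $P$ does so with the constant $4NWK_F$. This
suffices, since repeating the passage from $P$ to $F$ leads to a vertex
in at most $\min\{d,\log N\}$ steps.

Let $v=0$ be the vertex given for $F$, and let $u_1,\dots,u_m$ be the
edge vectors that span $F$. For $x=\sum x_iu_i$ put
$\sigma(x)=x_1+\dots+x_m$. As $f(u_j)\ge1$ for $j>m$, we have
$x_{m+1}+\dots+x_d\le W$ on $P$. It remains to bound $\sigma$.

For $j>m$ let $F_j$ be the face spanned by $F$ and $u_j$. At each vertex
$p$ of $F$ exactly one edge of $F_j$ leaves $F$. Let $p_j$ be the point
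of this edge where $f=1$. If $[p,q]$ is an edge of $F$, then
$p,q,p_j,q_j$ lie in a $2$-face $G$, and $q_j-p_j=\lambda(q-p)$ for some
$\lambda$. The polygon $G$ has lattice height at least $1$ over $[p,q]$,
and it has a parallel chord of lattice length at least $|\lambda|$.
Hence $|\lambda|\le\Vol(G)\le2N$, by Pick's formula.

Follow an edge path in $F$, along which $\sigma$ increases, from $v$ to a
vertex $w$ maximizing $\sigma$ on $F$. Since $\sigma(v_j)=0$, summing
along the path gives $\sigma(w_j)\le2N\sigma(w)\le2NK_F$. Every $x\in P$
lies in $w+T_wP$, so
\[
x=w+y+\sum_{j>m}\mu_j(w_j-w),\qquad y\in T_wF,\quad \mu_j\ge0 .
\]
Here $\sigma(y)\le0$ and $\sum\mu_j=f(x)\le W$. Thus
$\sigma(x)\le K_F+2NWK_F$, and $x_1+\dots+x_d\le4NWK_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}(b)]
If $d=1$ the volume is $n$, so let $d\ge2$. Recall that
$\binom mj\le2^{m-1}$ for $m\ge1$. Lemma~\ref{lem:quadrics} and
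Lemma~\ref{lem:index} with $M'=M_B$ give
\[ \Vol(P)\le2^{|B|-d-1}\cdot2^{|A|-|B|+d-1}=2^{n-1}. \]
For the second bound, take the vertex from Lemma~\ref{lem:corner} with
$N=n+1$, and put $M'=\sum\Z u_i$. Then
$\Vol(P)\le K^d[M:M']\le2K^dN^{d-1}$.
\end{proof}

The following example completes the proof of Theorem~\ref{thm:embedded}.
It is a cyclic variant of the Watanabe simplices of \cite{DHZ}.

\begin{example}\label{ex:ternary}
Let $c\ge1$. Use coordinates $x_j,x_j'$ on $\R^{2c}$, where
$j\in\Z/c\Z$, and put
\[
\Gamma=\{(x,x') : x_j-x_j'\in\Z \text{ and } 3x_j-x_{j-1}\in\Z
\text{ for all } j\}.
\]
The coordinate sum is congruent to $2\sum x_j=\sum(3x_j-x_{j-1})$ modulo
$\Z$, so it is integral. The index of $\Z^{2c}$ is the determinant of the
map $x\mapsto(3x_j-x_{j-1})_j$, which is $3^c-1$.

Let $h_i$ be the point with $x=x'$ and $3x_j-x_{j-1}=\delta_{ij}$. Its
coordinates are positive and sum to $1$. A point of
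$\Gamma\cap[0,1)^{2c}$ satisfies $x=x'$, so it equals
$\sum_j(3x_j-x_{j-1})h_j$. The coefficients are integers larger than
$-1$. Hence the unit vectors and the $h_j$ generate
$\Gamma\cap\R^{2c}_{\ge0}$. So $S_\Gamma$ is very ample, and it has $3c$
lattice points and volume $3^c-1$.
\end{example}

\subsection{How many polytopes?}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
For the upper bound put $D=2^{n-1}$. Choose a simplex of maximal volume
spanned by vertices of $P$, and coordinates in which it is
$\conv(0,e_1,\dots,e_d)$. Then $P\subseteq[-1,1]^d$, and $M$ contains
$\Z^d$ with index at most $D$. The Hermite normal form of the dual
lattice shows that there are at most $D^{2d}$ choices for $M$. Each of
the at most $n+1$ vertices is one of at most $3^dD$ points. Since
$d\le n$, this leaves $2^{O(n^2)}$ polytopes.

For the lower bound, take a cubic graph with $2m$ vertices, and introduce
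two coordinates for each pair of a vertex and an incident edge. A vertex
$p$ then determines a set $I_p$ of six coordinates, and an edge $g$
determines a set $I_g$ of four. Let $\Gamma_0$ be generated by the points
$\frac12(e_i+e_j)$ with $i,j$ in a common $I_p$, where $i=j$ is allowed.
Let $\Gamma$ be generated by $\Gamma_0$ and the points
$h_g=\frac14\sum_{i\in I_g}e_i$.

Since $2h_g\in\Gamma_0$, every $x\in\Gamma$ is the sum of some
$x_0\in\Gamma_0$ and of distinct points $h_g$. If $x\ge0$, then the
coordinates of $x_0$ lie in $\frac12\Z$ and are at least $-\frac14$, so
$x_0\ge0$. The integer vector $2x_0$ has even sum on each $I_p$, so $x_0$
is a sum of generators of $\Gamma_0$. Therefore $S_\Gamma$ is very ample,
and its lattice points are the $21\cdot2m+3m=45m$ generators. Their
barycentric coordinates determine the graph. There are $m^{(1-o(1))m}$
isomorphism classes of cubic graphs on $2m$ vertices \cite{Bol}, and the
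claim follows.
\end{proof}

\section{Classification of the largest smooth polytopes}\label{sec:smooth}

In this section $P$ has at most $N=n+1$ lattice points.

\subsection{Blocks of edges}

The first lemma is a count with Euler's formula, in the spirit of
\cite[Lemma~3.9]{HH}.

\begin{lemma}\label{lem:three}
Let $v$ be a vertex of a simple lattice $3$-polytope, and suppose that
none of the facets $F_1,F_2,F_3$ at $v$ is a triangle. Then the polytope
has a lattice point outside $F_1\cup F_2\cup F_3$.
\end{lemma}

\begin{proof}
Suppose not. Call the remaining facets \emph{outer}, and let $t$ be their
number. The polytope has $2t+2$ vertices. Each of the three neighbors of
$v$ lies on one outer facet. Each of the $2t-2$ vertices other than $v$
and its neighbors lies on exactly one $F_i$, hence on two outer facets.
So the numbers of vertices of the outer facets add up to $4t-1$.

An outer facet $G$ has no interior lattice point, so it has at most four
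vertices. Each $G\cap F_i$ is empty or an edge. These edges cover each
neighbor of $v$ in $G$ twice, and every other vertex of $G$ once. Now $G$
cannot contain two neighbors of $v$, since they would be joined by an
edge $G\cap F_i$ and $F_i$ would be a triangle. So the three neighbors
lie on three different outer facets, each with an odd number of vertices.
The sum is then at most $4t-3$, a contradiction.
\end{proof}

Let $v$ be a vertex of a simple lattice polytope $P$. The other endpoint
of an edge at $v$ lies on exactly one facet that does not contain $v$.
We group the edges at $v$ into \emph{blocks} according to this facet. Two
edges that span a triangular face lie in the same block. Conversely, the
face spanned by a block is a simplex, cut off from a simplicial cone by
the facet of the block. The \emph{support} of a point of $P$ is the
smallest set of edges at $v$ that spans a face containing it.

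\begin{lemma}\label{lem:blocks}
Let $a$ and $b$ be the sizes of the two largest blocks at $v$, where a
missing block has size $0$, and put $k=d-a-b$. Then
\[ k^3\le6(N-1)\qquad\text{and}\qquad (k+1)ab\le N . \]
\end{lemma}

\begin{proof}
Two edges from different blocks form the support of a vertex. By
Lemma~\ref{lem:three}, three edges from three different blocks form the
support of a lattice point. There are at least $k^3/6$ such triples,
because each successive edge can be chosen in at least $k$ ways. This
gives the first inequality. For the second, count the $ab$ pairs and the
$kab$ triples that have one edge in each of the two largest blocks.
\end{proof}

\subsection{Inequalities and volumes}

From now on $P$ is smooth. When working at a vertex, we place it at $0$
and let $e_1,\dots,e_d$ be its primitive edge vectors, so that
$P\subset\R^d_{\ge0}$. For a set $I$ of edges write
$\Delta_I=\conv(0,e_i:i\in I)$.

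Let $I$ be a block. By smoothness at the other endpoints of its edges,
its facet is given by an inequality
\begin{equation}\label{eq:block}
\sum_{i\in I}x_i\le\ell+\sum_{j\notin I}\gamma_jx_j
\end{equation}
with integers $\ell\ge1$ and $\gamma_j$. The block spans the face
$\ell\Delta_I$, and we call $\ell$ its \emph{length}. For $j\notin I$,
consider the edges that leave $\ell\Delta_I$ within the face spanned by
$I\cup\{j\}$. Their first lattice points outside $\ell\Delta_I$ are $e_j$
and the points $e_j+(\ell+\gamma_j)e_i$ with $i\in I$. Therefore
\begin{equation}\label{eq:slice}
e_j+(\ell+\gamma_j)\Delta_I\subseteq P .
\end{equation}

Put $r=\lceil(6N)^{1/3}\rceil$. By Lemma~\ref{lem:blocks}, fewer than $r$
edges at a vertex lie outside its two largest blocks. Moreover,
$3\Delta_r$ has $\binom{r+3}3>N$ lattice points, so
\begin{equation}\label{eq:two}
\ell\le2\quad\text{and}\quad\ell+\gamma_j\le2\qquad\text{if } |I|\ge r .
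\end{equation}

The next lemma lets us ignore $O(r)$ coordinates.

\begin{lemma}\label{lem:volume}
Let $T\subseteq\{1,\dots,d\}$ satisfy $d-|T|\le7r$. Suppose that
$\sum_{i\in T}\theta_ix_i\le1$ on $P$, where all $\theta_i>0$. Then
\[
\log\Vol(P)\le\sum_{i\in T}\log\frac1{\theta_i}+O(N^{1/3}\log^2N).
\]
\end{lemma}

\begin{proof}
By smoothness, the coordinates at the vertex given by
Lemma~\ref{lem:corner} are integral affine functions. They take values in
$[0,K]$ on $P$, where $\log K=O(\log^2N)$. Choose $d-|T|$ of them which,
together with the $x_i$ for $i\in T$, have linearly independent linear
parts. These $d$ functions define an affine map with nonzero integer
determinant. It sends $P$ into the product of a simplex and a cube, so
\[
\Vol(P)\le\frac{d!}{|T|!}\,K^{d-|T|}\prod_{i\in T}\theta_i^{-1}
\le(NK)^{7r}\prod_{i\in T}\theta_i^{-1}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:blowdown}
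Suppose that, at every vertex of $P$, every block of size at least $r$
has length $1$. Then every block $I$ with $|I|>3r$ satisfies
$\sum_{i\in I}x_i\le1$ on $P$.
\end{lemma}

\begin{proof}
By \eqref{eq:block} and \eqref{eq:two}, it is enough to exclude
$\gamma_j=1$. Suppose $\gamma_j=1$, and let $G$ be the face spanned by
$I\cup\{j\}$. It lies in the unimodular cone given by $x_i\ge0$ for
$i\in I$ and $\sum_{i\in I}x_i\le1+x_j$. This cone has apex $z=-e_j$, and
its slice $x_j=0$ is the facet $\Delta_I$ of $G$. Hence
$\widehat G=G\cup\conv(z,\Delta_I)$ is convex. By \eqref{eq:slice}, the
vertices of $\Delta_I$ lie in the interiors of the edges of $\widehat G$
at $z$. The other vertices of $G$ keep their tangent cones. So
$\widehat G$ is a smooth polytope of dimension $|I|+1$ with at most $N+1$
lattice points, and its edges at $z$ have length at least $2$.

By Lemma~\ref{lem:blocks}, some block of $\widehat G$ at $z$ has size at
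least $(|I|+1-r)/2\ge r+1$. In the simplex that it spans, take the facet
opposite to $z$. This is a face of $G$, hence of $P$. It is a simplex of
dimension at least $r$ whose edges have length at least $2$. Its edges at
any of its vertices lie in one block of $P$, contrary to the hypothesis.
\end{proof}

\subsection{Classification Results}

For $a,b>0$ put
\[ E(a,b)=a\log\frac{a+b}a+b\log\frac{a+b}b . \]
The binary entropy function satisfies $H(p)\le2\sqrt{p(1-p)}$ \cite{Lin},
which means that $E(a,b)\le2\sqrt{ab}$. The quotient
$E(a,b)/\sqrt{ab+b^2/2}$ is therefore smaller than $2$. It is a
continuous function of $b/a$, and it tends to $0$ as $b/a\to0$. So there
is an absolute constant $\delta>0$ with
\begin{equation}\label{eq:entropy}
E(a,b)\le(2-\delta)\sqrt{ab+b^2/2}\qquad\text{for } a\ge b>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}(c)]
We show that $P$ is a product of two unimodular simplices, or else
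\begin{equation}\label{eq:goal}
\log\Vol(P)\le\max\{1.9,\,2-\delta\}\sqrt N+O(N^{1/3}\log^2N).
\end{equation}
This implies the assertion for large $n$. By \eqref{eq:two} there are two
cases.

\smallskip
\emph{Case 1: at some vertex there is a block $I$ of size $b\ge r$ and
length $2$.} By \eqref{eq:two}, all its $\gamma_j$ are at most $0$. Let
$J=\{j\notin I:\gamma_j=0\}$. By \eqref{eq:slice}, $P$ contains $|J|$
disjoint copies of $2\Delta_I$. So $|J|\,b^2/2\le N$, which gives
$|J|\le r$. From \eqref{eq:block} we obtain
\begin{equation}\label{eq:sumtwo}
\sum_{i\notin J}x_i\le2\qquad\text{on } P .
\end{equation}
Let $I'$ be a largest block other than $I$, empty if there is none, and
put $a=|I'|$. Since $b\ge r$, the block $I$ is one of the two largest, so
$d-a-b<r$. Lemma~\ref{lem:volume} applied to \eqref{eq:sumtwo} gives
\begin{equation}\label{eq:ab}
\log\Vol(P)\le a+b+O(N^{1/3}\log^2N).
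\end{equation}
Count the lattice points of $2\Delta_I$, and the vertices whose support
consists of one edge of $I$ and one of $I'$. This shows
\begin{equation}\label{eq:points}
ab+b^2/2\le N .
\end{equation}

If $a\le2b$, then $(a+b)^2\le3.6\,(ab+b^2/2)\le3.6\,N$, and
\eqref{eq:goal} follows from \eqref{eq:ab}. So assume $a>2b$.

Suppose that $P$ contains $2\Delta_{I'}$, or $e_j+2\Delta_{I'}$ for some
$j\notin I'$. Then it has $\binom a2$ lattice points whose supports
contain two edges of $I'$. These were not counted in \eqref{eq:points}.
Hence $\binom{a+b}2\le N$, and \eqref{eq:goal} again follows from
\eqref{eq:ab}.

Otherwise $I'$ has length $1$, and by \eqref{eq:slice} none of its
coefficients $\gamma_j$ is positive. So $\sum_{i\in I'}x_i\le1$ on $P$.
Adding $a-b$ times this inequality to $b$ times \eqref{eq:sumtwo} gives
\[
\frac a{a+b}\sum_{i\in I'\setminus J}x_i+\frac b{a+b}\sum_{i\in I}x_i\le1 .
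\]
By Lemma~\ref{lem:volume}, $\log\Vol(P)\le E(a,b)+O(N^{1/3}\log^2N)$. Now
\eqref{eq:goal} follows from \eqref{eq:entropy} and \eqref{eq:points}.

\smallskip
\emph{Case 2: every block of size at least $r$ has length $1$.} Fix a
vertex, and let $I'$ and $I$ be its two largest blocks, of sizes
$a\ge b$. If $a\le3r$, then Lemma~\ref{lem:volume} with $T=\emptyset$
gives \eqref{eq:goal}. If $b\le3r<a$, then Lemma~\ref{lem:blowdown}
allows us to take $T=I'$ and $\theta_i=1$, with the same conclusion.

So let $b>3r$. By Lemma~\ref{lem:blowdown},
\[
\sum_{i\in I'}x_i\le1\qquad\text{and}\qquad\sum_{i\in I}x_i\le1
\qquad\text{on } P .
\]
Suppose $d>a+b$. Then $2ab\le N$ by Lemma~\ref{lem:blocks}. Average the
two inequalities with weights $a/(a+b)$ and $b/(a+b)$, and apply
Lemma~\ref{lem:volume}. Since $E(a,b)\le2\sqrt{ab}\le\sqrt{2N}$, we get
\eqref{eq:goal}.

Finally, if $d=a+b$, then $P\subseteq\Delta_{I'}\times\Delta_I$. For
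$i\in I'$ and $j\in I$, some vertex of $P$ has support $\{i,j\}$, and it
can only be $e_i+e_j$. Thus $P=\Delta_{I'}\times\Delta_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segre}]
The polytope $\Delta_a\times\Delta_b$ corresponds to the Segre embedding
of $\P^a\times\P^b$. It has $(a+1)(b+1)$ lattice points and volume
$\binom{a+b}a\le2^{E(a,b)}\le4^{\sqrt{ab}}$. For
$a=b=\lfloor\sqrt{n+1}\rfloor-1$ the volume is $4^{\sqrt n-O(\log n)}$,
which exceeds $2^{(2-\varepsilon)\sqrt n}$ when $n$ is large. Now apply
Theorem~\ref{thm:polytopes}(c).
\end{proof}

\subsection{Comments and a conjecture}

Some lower bound on $n$ is necessary in Theorem~\ref{thm:segre}, as the
twisted cubic in $\P^3$ shows. We have not tried to make $n_0$ explicit.

Theorem~\ref{thm:embedded} determines the logarithm of the largest degree
only up to a constant factor: the base of the exponential lies between
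$3^{1/3}$ and $2$. We conjecture that the degree is always smaller than
$3^{(n+1)/3}$, which would make Example~\ref{ex:ternary} optimal, but we
have not been able to prove this. The gap in Corollary~\ref{cor:count}
also remains open, and we do not claim that the second bound in
Theorem~\ref{thm:polytopes}(b) has the best exponent.

\end{document}
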